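\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{thm}{section}

\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\sep}{\mathrm{sep}}

\title{Local-global Galois theory of semi-global fields\\ without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harbater, Hartmann, Krashen, Parimala and Suresh determined when the finite separable extensions of the local fields attached to a curve over a complete discretely valued field come from its function field, and when the local absolute Galois groups embed in the global one. We give a short proof of these results in their full generality. In place of patching, we perturb a single polynomial, using Weierstrass division and Newton's method. In residue characteristic $p$, one trace computation gives the counterexamples in both equal and mixed characteristic.
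\end{abstract}

\section{Introduction}

Let $T$ be a complete discrete valuation ring with uniformizer $t$ and residue field $k$, and let $\mc X$ be a normal projective $T$-curve with function field $F$ and closed fiber $X$. A closed point $P$ of $X$ gives an overfield $F_P$ of $F$, the fraction field of the complete local ring $\wh R_P$. Does each finite separable extension of $F_P$ have the form $E\otimes_F F_P$ for an extension $E$ of $F$? And is $\Gal(F_P)\to\Gal(F)$ injective?

Harbater, Hartmann, Krashen, Parimala and Suresh answered both questions in \cite{HHKPS}. All extensions descend exactly when $\cha(k)=0$ and each irreducible component of $X$ through $P$ is unibranched there. The map of Galois groups is injective exactly when $\cha(k)=0$. They also settled the second question for the fields $F_U$ and $F_\wp$ attached to affine open subsets and to branches of $X$. We reprove all of these statements (Theorems~\ref{descent thm} and~\ref{Galois thm}). We do not discuss the van Kampen theorems of \cite{HHKPS} or its application to zero-cycles.

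The proof in \cite{HHKPS} is global. It blows up the model, constructs compatible algebras along the entire closed fiber, and glues them by patching over fields \cite{HH}. It relies on descent from $F_U$ to $F$, which was obtained by another patching argument in \cite[Proposition~2.4]{CHHKPS}. Injectivity at a general point $P$ then uses the split covers of \cite{HHK:H1}. The counterexamples use Artin approximation, with separate arguments in equal and mixed characteristic.

Our proof needs none of these tools, and the construction of $E$ takes place entirely at~$P$. A monic polynomial over $\wh R_P$ with discriminant $\Delta$ can be changed modulo $t\Delta^2$ without changing the algebra that it defines. The divisor of $t\Delta^2$ has a horizontal part and a vertical part. On the horizontal part, every formal function agrees with a rational function, by Weierstrass division. So the only obstruction to descent lies on the vertical part, that is, at the branches of $X$ at $P$. This gives a criterion that holds in every characteristic and for every configuration of branches (Proposition~\ref{criterion}). What remains concerns only discretely valued fields.

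The idea of algebraizing a cover by Weierstrass division along its branch locus is not new. It underlies Gabber's partial algebraization (\cite[Section~4]{GO}, \cite[Exp.~V]{ILO}), where one chooses suitable coordinates and descends to a henselization by Elkik's theorem \cite{Elkik}. Here the field $F$ is prescribed, the cover may ramify along the closed fiber, and we must descend to $F$ itself. The steps that we retain from \cite{HHKPS} are identified in Remarks~\ref{char 0 rk} and~\ref{char p rk}.

The paper is organized as follows. Section~\ref{criterion sec} proves the criterion, together with descent from $F_U$. Section~\ref{char 0 sec} applies it in residue characteristic zero, and Section~\ref{char p sec} gives the counterexample in residue characteristic $p$. Section~\ref{Galois sec} deduces the results on absolute Galois groups.

\section{Descent of local extensions}

\subsection{A criterion for descent} \label{criterion sec}

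We use the notation of \cite{HHKPS}.

\begin{notation} \label{notn}
Let $T$ be a complete discrete valuation ring with uniformizer $t$, residue field $k$ and fraction field $K$. Let $F$ be a {\em semi-global field}, meaning a function field in one variable over $K$. Fix a normal integral flat projective $T$-curve $\mc X$ with function field $F$, and call its closed fiber $X$.

The letter $P$ denotes a closed point of $X$. Its local ring on $\mc X$ is $R_P$, with completion $\wh R_P$. The letter $U$ denotes a nonempty connected affine open subset of $X$. We put $R_U=\bigcap_{Q\in U}\mc O_{\mc X,Q}$ and write $\wh R_U$ for its $t$-adic completion. For $\xi=P$ or $U$, the fraction field of $\wh R_\xi$ is $F_\xi$.

The generic point $\eta$ of an irreducible component of $X$ defines a discrete valuation $v_\eta$ on $F$, with completion $F_\eta$ and residue field $k(\eta)$. A {\em branch} at $P$ is a prime $\wp$ of $\wh R_P$ that is minimal over $(t)$. It defines a discrete valuation $v_\wp$ on $F_P$, with completion $F_\wp$, complete valuation ring $\wh R_\wp$, and residue field $k(\wp)$. The prime $\wp\cap R_P$ is the generic point $\eta$ of a component of $X$. We say that $\wp$ {\em lies on} that component, and also on $\eta$ and on any $U$ containing $\eta$. In this case $F\subset F_U\subset F_\eta\subset F_\wp$.
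\end{notation}

We take for granted two standard facts about these objects; see \cite[7.8.3]{EGA} and, for $\wh R_U$, \cite[Section~3.1]{HHK:ref}.

\begin{enumerate}[(F1)]
\item For $\xi=P$ or $U$, the ring $R_\xi$ has fraction field $F$, and $\wh R_\xi$ is a $t$-adically complete Noetherian normal domain. The closed fiber of $\Spec(\wh R_\xi)$ is $\Spec(\wh{\mc O}_{X,P})$ or $U$, respectively.
\item Let $X_0$ be a reduced irreducible component of $X$ through $P$, with generic point $\eta$. The ring $\wh{\mc O}_{X_0,P}$ is reduced, and its minimal primes correspond to the branches $\wp$ at $P$ that lie on $X_0$. For each such $\wp$, a uniformizer for $v_\eta$ is a uniformizer for $v_\wp$. Moreover $k(\wp)$ is the completion of the function field $k(\eta)/k$ at a place, and it is separable over $k(\eta)$.
\end{enumerate}

The component $X_0$ is {\em unibranched} at $P$ if just one branch at $P$ lies on it. Given fields $L\subseteq M$, we say that a finite \'etale $M$-algebra {\em descends to} $L$ if it is isomorphic to $E\otimes_L M$ for some $L$-algebra $E$. Such an $E$ is finite \'etale, and it is a field if $E\otimes_L M$ is. Recall that a finite \'etale algebra over an infinite field is generated by one element.

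We begin with a well-known form of Newton's method.

\begin{lemma} \label{Newton}
Let $A$ be a ring that is $\pi$-adically complete and separated for some $\pi\in A$. Let $f,g\in A[Y]$ be monic of the same degree $n$, and put $\Delta=\disc(f)$. If $g\equiv f \bmod \pi\Delta^2$, then $A[Y]/(g)\cong A[Y]/(f)$ as $A$-algebras.
\end{lemma}

\begin{proof}
Write $g=f+\pi\Delta^2q$, and let $y$ be the class of $Y$ in $B=A[Y]/(f)$. The element $f'(y)$ divides its norm $\pm\Delta$, so $\Delta=cf'(y)$ for some $c\in B$. Taylor expansion gives
\[
g(y+\pi\Delta cW)=\pi\Delta^2\bigl(W+q(y)+\pi Q(W)\bigr)
\]
for some $Q\in B[W]$. The map $w\mapsto -q(y)-\pi Q(w)$ is a $\pi$-adic contraction of $B$, so it has a fixed point. Hence $g$ has a root $z\in B$ with $z\equiv y \bmod \pi$. This congruence shows that $1,z,\dots,z^{n-1}$ is again an $A$-basis of $B$, and so $B\cong A[Y]/(g)$.
\end{proof}

In particular we have the usual consequence of Krasner's lemma.

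\begin{cor} \label{Krasner}
Let $L_1,\dots,L_r$ be the completions of a field $L$ at pairwise inequivalent discrete valuations, and let $E_i$ be an \'etale $L_i$-algebra of degree $n$ for each $i$. Then there is an \'etale $L$-algebra $E$ with $E\otimes_L L_i\cong E_i$ for all $i$.
\end{cor}

\begin{proof}
Write $E_i=L_i[Y]/(f_i)$, with $f_i$ monic over the valuation ring of $L_i$. By weak approximation, some monic $g\in L[Y]$ is close enough to every $f_i$ for Lemma~\ref{Newton} to apply. Take $E=L[Y]/(g)$.
\end{proof}

Let $\xi=P$ or $U$. Call an element of $\wh R_\xi$ {\em horizontal} if it lies in no prime that is minimal over $(t)$, and let $S_\xi$ be obtained from $\wh R_\xi$ by inverting the horizontal elements. By (F1), $S_\xi$ is a semilocal Dedekind domain whose maximal ideals all contain $t$. So every nonzero element of $S_\xi$ divides a power of $t$. Note that $S_P$ consists of the elements of $F_P$ that are integral at every branch at $P$.

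The next lemma is Weierstrass division and preparation in this setting (compare \cite{HHK:W}).

\begin{lemma} \label{division}
If $d\in\wh R_\xi$ is horizontal, then $\wh R_\xi=R_\xi+d\wh R_\xi$. If moreover $\xi=P$, then the ideal $d\wh R_P$ is generated by an element of $R_P$.
\end{lemma}

\begin{proof}
By (F1), the ring $\wh R_\xi/(d,t)$ is Artinian and of finite dimension over $k$. The ring $R_\xi$ maps onto it. Indeed $R_U/(t)=\wh R_U/(t)$, while for $\xi=P$ the ideal $(d,t)$ contains a power of the maximal ideal. So there are $r_1,\dots,r_m\in R_\xi$ such that each $a\in\wh R_\xi$ can be written as
\[
a=\textstyle\sum_i c_ir_i+db+ta' \qquad (c_i\in T;\ b,a'\in\wh R_\xi).
\]
Do the same with $a'$, and continue. Since $T$ and $\wh R_\xi$ are $t$-adically complete, we find that $a\in\sum_i Tr_i+d\wh R_\xi\subseteq R_\xi+d\wh R_\xi$.

For the second assertion we may assume that $d$ is not a unit. Applying the first assertion to $d^2$, write $d=h+d^2b$ with $h\in R_P$. Then $h=d(1-db)$, and $1-db$ is a unit in the local ring $\wh R_P$.
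\end{proof}

\begin{lemma} \label{key}
Let $f\in\wh R_\xi[Y]$ be monic with discriminant $\Delta$, and let $N\ge1$ satisfy $t^N\in t\Delta^2S_\xi$. If the coefficients of $f$ lie in $R_\xi+t^N\wh R_\xi$, then $F_\xi[Y]/(f)$ descends to $F$.
\end{lemma}

\begin{proof}
Choose a horizontal element $d$ with $t^Nd\in t\Delta^2\wh R_\xi$. By Lemma~\ref{division},
\[
R_\xi+t^N\wh R_\xi \;=\; R_\xi+t^N\bigl(R_\xi+d\wh R_\xi\bigr)\;\subseteq\; R_\xi+t\Delta^2\wh R_\xi .
\]
So $f$ is congruent modulo $t\Delta^2$ to a monic polynomial over $R_\xi$ of the same degree. Now apply Lemma~\ref{Newton} with $\pi=t$.
\end{proof}

For $\xi=U$ the condition on the coefficients always holds.

\begin{prop} \label{open}
Every finite \'etale $F_U$-algebra descends to $F$.
\end{prop}

\begin{proof}
Write the algebra as $F_U[Y]/(f)$, with $f\in\wh R_U[Y]$ monic and $\disc(f)\ne0$. Since $\wh R_U=R_U+t^N\wh R_U$ for all $N$, Lemma~\ref{key} applies when $N$ is large.
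\end{proof}

For $\xi=P$ it leads to a condition at the branches.

\begin{prop} \label{criterion}
A finite \'etale $F_P$-algebra $E_P$ descends to $F$ if and only if there is a finite \'etale $F$-algebra $D$ such that $E_P\otimes_{F_P}F_\wp\cong D\otimes_F F_\wp$ for every branch $\wp$ at $P$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Suppose that it holds. Write $D=F[Y]/(g)$, with $g\in R_P[Y]$ monic of degree $n$, and choose $N$ with $t^N\in t\disc(g)^2S_P$.

For each $\wp$, the algebra $E_P\otimes_{F_P}F_\wp$ has an element with characteristic polynomial $g$. By weak approximation, $E_P$ is dense in the product of these algebras. Since characteristic polynomials vary continuously, there is some $y\in E_P$ whose characteristic polynomial $f$ satisfies
\[
f-g\in t^NS_P[Y].
\]
Then $\disc(f)/\disc(g)$ lies in $1+tS_P$, so it is a unit of $S_P$. In particular $f$ is separable, and therefore $y$ generates $E_P$.

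It remains to clear denominators. Choose a horizontal $h$ with $h(f-g)\in t^N\wh R_P[Y]$. By Lemma~\ref{division} we may take $h\in R_P$. The generator $hy$ of $E_P$ has characteristic polynomial $h^nf(Y/h)$. As $f-g$ has degree less than $n$, we have
\[
h^nf(Y/h)\in h^ng(Y/h)+t^N\wh R_P[Y], \qquad h^ng(Y/h)\in R_P[Y].
\]
The discriminant of $h^nf(Y/h)$ is $h^{n(n-1)}\disc(f)$, which is $\disc(g)$ times a unit of $S_P$. So Lemma~\ref{key} applies to this polynomial, with the same $N$.
\end{proof}

\subsection{Descent in residue characteristic zero} \label{char 0 sec}

We first descend from a single branch.

\begin{prop} \label{branch}
Suppose that $\cha(k)=0$, and let $\wp$ be a branch lying on $\eta$. Then every finite \'etale $F_\wp$-algebra descends to $F_\eta$, and hence also to $F$.
\end{prop}

\begin{proof}
The passage from $F_\eta$ to $F$ is Corollary~\ref{Krasner}. For the rest it is enough to treat a field extension $E/F_\wp$, say with residue field $\lambda$ and ramification index $e$. By (F2) and Corollary~\ref{Krasner}, $\lambda=\lambda_0\otimes_{k(\eta)}k(\wp)$ for a finite separable extension $\lambda_0$ of $k(\eta)$. By Hensel's lemma, $E$ contains an unramified extension $M$ of $F_\eta$ with residue field $\lambda_0$.

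In the complete field $\lambda$, the subfield $\lambda_0$ is dense and the group $\lambda^{\times e}$ is open. So $\lambda^\times=\lambda_0^\times\lambda^{\times e}$. By Hensel's lemma again, every unit of the valuation ring of $E$ is an element of $M$ times the $e$-th power of a unit. Apply this to $\sigma^e/\tau$, where $\sigma$ is a uniformizer of $E$ and $\tau$ is a uniformizer of $F_\eta$ (and thus of $F_\wp$). After multiplying $\sigma$ by a unit, we get $\sigma^e\in M$.

The image of $M(\sigma)\otimes_{F_\eta}F_\wp\to E$ is an extension of $F_\wp$ with the same residue field and value group as $E$, so it equals $E$. The source has dimension at most $e[\lambda:k(\wp)]=[E:F_\wp]$. So this map is an isomorphism.
\end{proof}

\begin{thm} \label{descent thm}
In the situation of Notation~\ref{notn}, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item Every finite separable field extension of $F_P$ is isomorphic to $E\otimes_F F_P$ for some finite separable field extension $E$ of $F$.
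\item The field $k$ has characteristic zero, and each irreducible component of $X$ through $P$ is unibranched at $P$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (ii), and let $E_P/F_P$ be finite separable. The branches $\wp_1,\dots,\wp_r$ at $P$ lie on distinct generic points $\eta_1,\dots,\eta_r$, so the valuations $v_{\eta_i}$ are inequivalent. By Proposition~\ref{branch}, $E_P\otimes_{F_P}F_{\wp_i}$ comes from an \'etale $F_{\eta_i}$-algebra for each $i$. By Corollary~\ref{Krasner}, these $r$ algebras come from a single \'etale $F$-algebra $D$. So $E_P$ descends to $F$ by Proposition~\ref{criterion}.

Now assume (i). Proposition~\ref{char p} below, whose proof is independent of this section, shows that $\cha(k)=0$. Suppose that two distinct branches $\wp_1,\wp_2$ at $P$ lie on the same $\eta$. Choose $a\in F_P$ with $v_{\wp_1}(a)=1$ and $v_{\wp_2}(a)=0$. Since $F_P(\sqrt a)$ descends, $a\in cF_P^{\times2}$ for some $c\in F^\times$. Then the integer $v_{\wp_1}(c)=v_\eta(c)=v_{\wp_2}(c)$ is both odd and even, which is absurd.
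\end{proof}

\begin{remark} \label{char 0 rk}
\begin{enumerate}[(a)]
\item Theorem~\ref{descent thm} is the equivalence given by Theorem~2.6, Remark~2.7(b) and Proposition~2.15 of \cite{HHKPS}. The parity argument above is that of their Remark~2.7(b). The proof of Proposition~\ref{branch} condenses that of their Proposition~2.5. It is shorter because Proposition~\ref{criterion} lets us work over $F_\eta$, so that no cover of $U$ has to be built and lifted.
\item The proof of Proposition~\ref{branch} uses only that $\lambda/k(\wp)$ is separable and that $e$ is invertible in~$k$. So in any characteristic, if the components of $X$ are unibranched at $P$, then a finite separable extension of $F_P$ descends provided that it is tamely ramified at each branch. For Galois extensions of degree prime to $\cha(k)$, see \cite[Remark~2.7(a)]{HHKPS}. An earlier result, for Galois extensions of $k((x,t))$ that are unramified at $(t)$, is \cite[Lemma~5.2]{HS}.
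\end{enumerate}
\end{remark}

\subsection{Failure of descent in residue characteristic $p$} \label{char p sec}

Here the characteristic of $K$ may be $0$ or $p$. Separable closures of subfields of $F_\wp$ are taken inside a fixed $F_\wp^\sep$.

\begin{prop} \label{char p}
Suppose that $\cha(k)=p>0$, and let $\wp$ be a branch at $P$ lying on $\eta$. Then there is a separable polynomial $f\in F_P[Y]$ of degree $p$ that is irreducible over $F_\wp$ and has no root in the compositum $F_\wp F_\eta^\sep$. In particular, the field $F_P[Y]/(f)$ does not descend to $F$.
\end{prop}

\begin{proof}
Choose $a\in F_P$ with $v_\wp(a)=0$ whose residue $\bar a\in k(\wp)$ is transcendental over $k(\eta)$. For instance, $\bar a$ can be the Liouville series $\sum_{m\ge1} x^{m!}$, where $x\in k(\eta)$ is a uniformizer of $k(\wp)$. Let $\tau\in F$ be a uniformizer for $v_\eta$, and put
\[
f=Y^p+a\tau Y^{p-1}-a\tau .
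\]
This polynomial is Eisenstein over $\wh R_\wp$, and $f'\ne0$. So a root $y$ generates a separable, totally ramified extension $E/F_\wp$ of degree $p$, with uniformizer $y$ and valuation ring $\wh R_\wp[y]$. Suppose that $E\subseteq F_\wp F_\eta^\sep$. Put $L=F_\wp\cap F_\eta^\sep$ and $E_0=E\cap F_\eta^\sep$. By Galois theory, $E=E_0\otimes_L F_\wp$.

We claim that $E_0$ contains a uniformizer of $E$. Let $\kappa$ be the algebraic closure of $k(\eta)$ in $k(\wp)$. The residue field of $E_0$ is contained in $\kappa$, because $E_0/F_\eta$ is algebraic and $E$ has residue field $k(\wp)$. The residue field of $L$ contains $\kappa$ by Hensel's lemma, because $\kappa/k(\eta)$ is separable by (F2). So both residue fields equal $\kappa$. Now $L$ is discretely valued, and it is henselian since it is algebraic over $F_\eta$. Hence the separable extension $E_0/L$, having degree $p$ and residue degree one, has ramification index $p$ (\cite[I, \S4, Proposition~10]{Serre}). Since $\tau$ is a uniformizer of both $L$ and $F_\wp$, the claim follows.

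Write such a uniformizer $z\in E_0$ as
\[
z=c_0\tau+c_1y+\dots+c_{p-1}y^{p-1}, \qquad c_j\in\wh R_\wp,\quad \bar c_1\ne0 .
\]
Let $\Tr$ be the trace of $E/F_\wp$, which maps $E_0$ into $L$. Newton's identities give $\Tr(y^j)=(-a\tau)^j$ for $1\le j\le p-1$, and $\Tr(\tau)=p\tau\equiv0 \bmod \tau^2$. Also $y^p/\tau=a(1-y^{p-1})$. Therefore
\[
-\Tr(z)/\tau \ \text{ has residue } \ \bar c_1\bar a, \qquad\text{and}\qquad z^p/\tau \ \text{ has residue } \ \bar c_1^{\,p}\bar a .
\]
Both elements lie in $E_0$, so both residues lie in $\kappa$. But then $\bar a^{\,p-1}=(\bar c_1\bar a)^p/(\bar c_1^{\,p}\bar a)$ lies in $\kappa$, contrary to the choice of $a$.

Finally, if $F_P[Y]/(f)$ descended to $F$, then $f$ would have a root in $F_PF^\sep\subseteq F_\wp F_\eta^\sep$.
\end{proof}

\begin{remark} \label{char p rk}
\begin{enumerate}[(a)]
\item The element $w=1/y$ satisfies $w^p-w=1/(a\tau)$. In equal characteristic this is essentially the Artin--Schreier example of \cite[Lemma~2.12]{HHKPS}. The trace computation shows that the same equation works in mixed characteristic, and so it replaces their Lemmas~2.11, 2.12 and~2.14.
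\item The examples in \cite[Proposition~2.15]{HHKPS} are stated for Galois extensions. We do not need this refinement, but it follows from the above. Since $p/y^{p-1}$ lies in the maximal ideal, the polynomial $(w+Z)^p-(w+Z)-1/(a\tau)$ reduces to $Z^p-Z$. It therefore splits over $E$, and $E/F_\wp$ is cyclic, as in \cite{MW}. By \cite[Section~5]{Saltman}, a cyclic extension of prime degree of the completion of a discretely valued field is the base change of a cyclic extension of that field. So $E$ comes from a cyclic extension of $F_P$ of degree $p$, and this extension cannot lie in $F_PF^\sep$.
\end{enumerate}
\end{remark}

\section{Maps of absolute Galois groups} \label{Galois sec}

Let $L\subseteq M$ be fields, and take $L^\sep$ inside $M^\sep$. The restriction map $\Gal(M)\to\Gal(L)$ has kernel $\Gal(M^\sep/ML^\sep)$. So it is injective exactly when every finite separable extension of $M$ lies in $ML^\sep$. This holds in particular if all such extensions descend to $L$. The image fixes $M\cap L^\sep$, so the map is not surjective if $M\cap L^\sep\ne L$.

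We can now prove \cite[Theorem~3.2]{HHKPS}.

\begin{thm} \label{Galois thm}
In the situation of Notation~\ref{notn}, let $\wp$ be a branch at $P$.
\begin{enumerate}[\upshape (a)]
\item The maps $\Gal(F_\wp)\to\Gal(F_P)$ and $\Gal(F_U)\to\Gal(F)$ are injective.
\item The map $\Gal(F_P)\to\Gal(F)$ is injective if and only if $\cha(k)=0$. When $\wp$ lies on $U$, the same is true of $\Gal(F_\wp)\to\Gal(F_U)$.
\item None of these four maps is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Corollary~\ref{Krasner} and Proposition~\ref{open}.

For (b), suppose first that $\cha(k)>0$. The polynomial of Proposition~\ref{char p} has no root in $F_PF^\sep$ or in $F_\wp F_U^\sep$, since both fields lie in $F_\wp F_\eta^\sep$. So neither map is injective.

Now suppose that $\cha(k)=0$. By Proposition~\ref{branch}, finite extensions of $F_\wp$ descend to $F$ and hence to $F_U$. So $\Gal(F_\wp)\to\Gal(F_U)$ is injective. Let $E_P\subset F_P^\sep$ be an extension of $F_P$ of degree $n$, and let $\wp_1,\dots,\wp_r$ be the branches at $P$. By Proposition~\ref{branch} there are \'etale $F$-algebras $D_i$ with $E_P\otimes_{F_P}F_{\wp_i}\cong D_i\otimes_F F_{\wp_i}$. Choose a finite extension $F'\subset F^\sep$ of $F$ that splits all the $D_i$. Then for every $i$,
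\[
(F'\otimes_F E_P)\otimes_{F_P}F_{\wp_i}\;\cong\;(F'\otimes_F D_i)\otimes_F F_{\wp_i}\;\cong\;(F')^n\otimes_F F_{\wp_i}.
\]
By Proposition~\ref{criterion} with $D=(F')^n$, the \'etale $F_P$-algebra $F'\otimes_F E_P$ descends to $F$. So it is generated over $F_P$ by roots of separable polynomials over $F$, and so is its quotient $F'E_P\subset F_P^\sep$. Thus $E_P\subseteq F_PF^\sep$, and $\Gal(F_P)\to\Gal(F)$ is injective.

For (c), let $L\subset M$ be one of the four inclusions, and let $A$ be the ring $\wh R_P$, $\wh R_U$ or $\wh R_\wp$ that defines $M$. There exist $b\in L\cap A$ and a discrete valuation $v$ on $L$ with $v(b)<0$. Indeed, if $L=F$ and $M=F_\xi$, take $b\in R_\xi$ transcendental over $K$ and let $v$ be a pole of $b$. If $L=F_\xi$ and $M=F_\wp$, take $b=1/d$ for a horizontal non-unit $d\in\wh R_\xi$, which exists by (F1) and prime avoidance, and let $v$ be given by a height one prime containing $d$. Replacing $b$ by a power, we may assume that $v(1+tb)<0$. Let $\ell\ne\cha(k)$ be a prime number that does not divide $v(1+tb)$. Then $1+tb$ has an $\ell$-th root in $A$ by Hensel's lemma, but it has none in $L$. So $M\cap L^\sep\ne L$.
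\end{proof}

\end{document}
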